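\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\La}{\Lambda}

\title{Achievable performance of an $M/M/c$ preemptive system\\ with any number of customer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which vectors of mean sojourn times can be attained by preemptive scheduling in an $M/M/c$ queue with $K$ classes, class-dependent service rates and load $\rho$. Let $\ell=\log(2+\min\{K,c,\log\frac1{1-\rho}\})$. We show that $c$ servers can reproduce any vector attained by one server of speed $c$, for all classes at once, up to a factor $1+\epsilon$ and an additional $1+O(\ell/\epsilon)$ mean service times. The minimal holding cost is therefore $Z_\infty+Z_1+O(\sqrt{\ell Z_\infty Z_1})$, where $Z_\infty$ and $Z_1$ are the explicit minimal costs of the infinite-server and single-server queues, and an explicit policy is within a factor $O(\sqrt\ell)$ of optimal. All constants are absolute, and the order of $\ell$ in both comparisons is best possible. In contrast, already with two classes, both static priority orders can exceed the minimal cost by a factor of order $\sqrt c$. We also show that computing the minimal cost to arbitrary precision is \#P-hard.
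\end{abstract}

\section{Introduction}

Priorities are the standard way to give different levels of service to customers who share a group of servers, and their analysis goes back to Cobham \cite{Cobham}. The designer of such a system wants to know which combinations of service levels are possible and how to obtain them. For one server and exponential service times the answer is classical. The attainable vectors of mean sojourn times are described by a polytope whose vertices are the static priority rules (Coffman and Mitrani \cite{CM}), and the $c\mu$ rule minimizes linear holding costs (Cox and Smith \cite{CS}). This description extends to several servers when all classes have the same service rate, see Federgruen and Groenevelt \cite{FG} and Shanthikumar and Yao \cite{SY}.

With several servers and class-dependent rates, even evaluating one priority rule is difficult. The stationary two-class preemptive system is solved in Gail et al.~\cite{GHT} and Wang et al.~\cite{WBS}. Selen and Fralix \cite{SF}, whose paper is our starting point, obtain the Laplace transforms of its transition functions, with the dimensioning of priority systems as a motivation. Approximations for more classes are given by Buzen and Bondi \cite{BB}, who compare with one fast server, and by Harchol-Balter et al.~\cite{HOSW}. These papers take the static priority discipline as given.

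The work closest to ours is that of Glazebrook and Ni\~no-Mora \cite{GN}. They compare the $c\mu$ rule in the multiclass $M/M/c$ queue with a single-server relaxation. Their additive bound on its suboptimality depends on the service rates and costs, but stays bounded as $\rho\to1$, so the rule is optimal in that limit. For equal holding costs and general service times, the Gittins policy has an additive gap of order $c\log\frac1{1-\rho}$ \cite{SGH,HS}. The $c\mu$ rule is exactly optimal under an agreeability condition on rates and costs \cite{CCPW}, and with two classes and no arrivals it is within a factor $1.71$ of optimal \cite{CNP}. With arrivals and arbitrary rates and costs, we know of no uniform guarantee of smaller order than the factor $c$ that random routing provides.

We give a description of the achievable performance that is uniform in all parameters. There are two evident restrictions: $c$ servers cannot do better than one server of speed $c$, and no customer can leave faster than its own service time. Theorems~\ref{thm:region} and~\ref{thm:cost} show that these are the only restrictions up to a factor of order
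\[
\sqrt{\log\Bigl(2+\min\Bigl\{K,\;c,\;\log\frac{1}{1-\rho}\Bigr\}\Bigr)} .
\]
In particular the factor $c$ is replaced by $O(\sqrt{\log c})$, and by a constant for any fixed number of classes. Theorem~\ref{thm:sharp} shows that a loss of this order does occur, under every policy. Static priorities cannot come close: in the two-class model of \cite{SF}, both priority orders can lose a factor of order $\sqrt c$ (Theorem~\ref{thm:static}).

Our policy keeps some low-priority customers in reserve so that servers do not idle. Safety stocks are a familiar device in heavy-traffic control, see Bell and Williams \cite{BW}, and Grosof and Hurtado-Lange \cite{GH} improve on multi-server SRPT by preserving future parallelism. The new steps here are to shape the distribution of the capacity that the high-priority classes leave unused, and to match it with a cascade of reserves whose total cost is a small fraction of the single-server cost.

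Section~\ref{sec:model} contains the model, the main results and an outline of the approach. Sections~\ref{sec:front}--\ref{sec:ordinary} construct and analyze the policy, and Section~\ref{sec:lower} proves the matching lower bound. Section~\ref{sec:two} treats static priorities in the two-class case, Section~\ref{sec:hard} concerns exact computation, and Section~\ref{sec:conclusion} concludes. Supporting results on occupation measures and single-server workloads are in the appendices.

\section{Model description and outline of approach}\label{sec:model}

There are $c$ unit-speed servers and $K$ classes. Class-$k$ customers arrive in a Poisson stream of rate $\lambda_k>0$ and have exponential service requirements with mean $m_k=1/\mu_k$, all independent. We write $a_k=\lambda_km_k$ and assume $\rho=\sum_ka_k/c<1$. The system starts empty, and $X_k(t)$ is the number of class-$k$ customers present at time $t$.

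A \emph{policy} gives class $k$ a total service rate $r_k(t)$, subject to
\begin{equation}\label{eq:feasible}
0\le r_k(t)\le X_k(t),\qquad \sum_k r_k(t)\le c .
\end{equation}
Class-$k$ departures then have intensity $\mu_kr_k(t)$. Thus preemption and time-sharing are allowed, but no customer is served faster than at unit rate. A policy may use the past and may randomize. It knows neither future arrivals nor service requirements.

\subsection{Notation and terminology}

The \emph{performance vector} $n$ of a policy has components
\[
n_k=\E\Bigl[\limsup_{t\to\infty}\frac1t\int_0^tX_k(s)\dd s\Bigr],
\]
so that, by Little's law, $n_k/\lambda_k$ is the mean sojourn time of class $k$ in equilibrium. Let $\mathcal A_c$ be the set of finite performance vectors. Given holding costs $h_k>0$, the cost of a policy is $Z=\sum_kh_kn_k$, and $Z^*$ is its infimum. We put
\[
D=2+\min\Bigl\{K,\,c,\,\log\frac1{1-\rho}\Bigr\},\qquad \ell=\log D .
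\]
For a nonnegative process $W$ we abbreviate $\Eb W=\limsup_{t\to\infty}t^{-1}\int_0^t\E W(s)\dd s$. The letter $C$ denotes absolute constants that may change from line to line.

\subsection{Notation for two reference queues}

With infinitely many servers, the best performance vector is $(a_k)$ and the cost is
\[
Z_\infty=\sum_kh_ka_k .
\]
The \emph{pooled queue} has one server of speed $c$. In \eqref{eq:feasible}, the condition $r_k\le X_k$ is then relaxed to ``$r_k=0$ if $X_k=0$''. Its set of finite performance vectors is denoted by $\mathcal P$. Order the classes so that $p_k=h_k\mu_k$ is nonincreasing, take $p$ to be zero after the last class, and define
\[
s_k=c-\sum_{j\le k}a_j,\qquad V_k=\sum_{j\le k}a_jm_j,\qquad Q_k=V_k/s_k .
\]
Under the $c\mu$ rule, which gives preemptive priority in this order, $Q_k$ is the mean workload of the first $k$ classes in the pooled queue. The minimal pooled cost is
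\begin{equation}\label{eq:Z1}
Z_1=\sum_k(p_k-p_{k+1})Q_k=\sum_kh_k\hat n_k,\qquad
\hat n_k=\mu_k(Q_k-Q_{k-1})=\frac{a_k}{s_k}(1+\mu_kQ_{k-1}).
\end{equation}

\subsection{Main results}

\begin{theorem}[Achievable region]\label{thm:region}
Every $n\in\mathcal A_c$ belongs to $\mathcal P$ and satisfies $n_k\ge a_k$. Conversely, for every $n'\in\mathcal P$ and every $\epsilon>0$ there is $n\in\mathcal A_c$ with
\[
n_k\le(1+\epsilon)\,n_k'+\Bigl(1+\frac{C\ell}{\epsilon}\Bigr)a_k,\qquad k=1,\dots,K .
\]
\end{theorem}

\begin{theorem}[Minimal cost]\label{thm:cost}
For all parameter values,
\[
\max\{Z_\infty,Z_1\}\le Z^*\le Z_\infty+Z_1+C\sqrt{\ell\,Z_\infty Z_1}.
\]
The upper bound holds for an explicit policy, whose cost is therefore at most $(2+C\sqrt\ell)Z^*$.
\end{theorem}

It follows that $|Z^*-Z_\infty-Z_1|\le C\sqrt{\ell Z_\infty Z_1}$. The policy is asymptotically optimal along every sequence of systems in which one of $Z_\infty$, $Z_1$ is of larger order than $\ell$ times the other. The number of servers, the number of classes, the rates and the costs may all vary along the sequence.

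\begin{theorem}[Sharpness]\label{thm:sharp}
For every $K\ge3$ there is a system with $K$ classes, $c=K$ servers and $1-\rho=2^{1-K}/K$ for which
\[
Z_\infty+Z_1\le4\qquad\text{and}\qquad Z^*\ge\tfrac12\sqrt{\log K}-7 .
\]
\end{theorem}

Since $\ell\le\log(K+2)$, one cannot replace $\ell$ by $o(\ell)$ in Theorem~\ref{thm:region} or~\ref{thm:cost}.

\subsection{Outline of the approach}

Both upper bounds will be derived from the following statement.

\begin{proposition}\label{prop:main}
Let $L\ge1$ be an integer and $\gamma\in(0,1]$, where $L=1$ or $\gamma=1$. There is an explicit policy with
\[
Z\le(1+C\gamma L)Z_1+\Bigl(1+\frac{C\ell}{\gamma L}\Bigr)Z_\infty .
\]
\end{proposition}

Two cases are immediate. If $L\ge c$, route each customer to a uniformly chosen server and use the $c\mu$ rule there. This costs $cZ_1\le LZ_1$. If $s_K\ge L/8$, share the servers equally among all customers. By \eqref{eq:product} below, the total number present is distributed as in an ordinary $M/M/c$ queue and the classes appear in proportion to $a_k$. Hence $n_k\le a_k(1+1/s_k)$ and $Z\le(1+8/L)Z_\infty$. In Sections~\ref{sec:front}--\ref{sec:ordinary} we therefore assume
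\[
L<c,\qquad c(1-\rho)<L/8 .
\]

A class may be split into consecutive subclasses by independent coin flips without changing $Z_\infty$ or $Z_1$. We use this to arrange that $s_f=L/8$ for some index $f$. From now on indices refer to the classes after splitting, while $K$ remains the original number of classes. The policy has three parts.
\begin{enumerate}
\item Classes $1,\dots,f$ form the \emph{front}. They are served by processor sharing at a total rate $R(N)$, where $N$ is their number. The remaining capacity is divided equally over $L$ \emph{lanes}, so each lane receives
\[
U=(c-R(N))/L .
\]
Every other customer is sent to a uniformly chosen lane.
\item In each lane, the excess $(U-1)^+$ can only be used by several customers in parallel. It is offered to a sequence of \emph{reserves}, which hold bounded numbers of customers.
\item The other customers of the lane form its \emph{ordinary queue}. This is a single-server queue with speed $\min\{U,1\}$ under the $c\mu$ rule.
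\end{enumerate}
The construction uses the scales
\[
\La_1=C_0\ell/\gamma,\qquad \La_{b+1}=1.1\,\La_b ,
\]
where $C_0\ge2$ is an absolute constant. Note that $1/\gamma\le\La_1$. Finitely many inequalities below require $\La_1$ to exceed an absolute constant, and we take $C_0$ large enough for all of them.

\section{Processor sharing for the high-priority classes}\label{sec:front}

The front has offered load $A=c-L/8$. Define
\[
J(u)=4\La_1+\frac{10}{\gamma}\min\{u,\sqrt{Du}\},\qquad
\varphi(u)=\frac{144J(u)}{u^2}\quad(u\ge\tfrac12),
\]
and $\varphi(u)=\varphi(\frac12)$ for $0\le u<\frac12$. The function $\varphi$ is nonincreasing. Since
\[
\int_{1/2}^\infty \frac{\min\{u,\sqrt{Du}\}}{u^2}\dd u=\log(2D)+2,
\]
we have $\int_0^\infty\varphi\le C_1\La_1$, where $C_1$ does not depend on $C_0$. Put
\[
\tau(u)=1+\frac1L\int_u^\infty\varphi(v)\dd v,\qquad y(u)=(c-Lu)\tau(u),\qquad 0\le u\le c/L .
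\]
The function $y$ decreases strictly from $c\tau(0)$ to $0$. We define $R$ by $R(y(u))=c-Lu$, and $R(y)=c$ for $y\ge c\tau(0)$. Then $R$ is nondecreasing, while the rate per customer $R(n)/n$ is nonincreasing and at most one.

\subsection{Stationary behavior}

Detailed balance gives the usual product form for processor sharing \cite{Kelly}:
\begin{equation}\label{eq:product}
\Prob(N=n)\propto\frac{A^n}{R(1)\cdots R(n)},
\end{equation}
and given $N$ the class counts are multinomial with probabilities $a_k/A$. The mean number of class-$k$ customers is thus $\kappa a_k$, where $\kappa=\E N/A$.

\begin{lemma}\label{lem:front}
We have $\kappa\le1+L/c+(2C_1+8)\La_1/L\le\La_1^2$. In stationarity,
\[
\E(U-u)^+\le\tfrac18e^{-J(u)/2},\qquad u\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
From $\lceil c\tau(0)\rceil-1$ onward the probabilities \eqref{eq:product} are geometric with ratio $A/c$. Hence $\E N\le c\tau(0)+8A/L$. The bound on $\kappa$ follows because $c/A\le1+L/c\le2$.

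By \eqref{eq:product} and the monotonicity of $R$, we have $\Prob(N\le i-1)\le\min\{1,R(i)/A\}\Prob(N\le i)$. The function $g=(1-R/A)^+$ is nonincreasing and at most one, so
\[
\Prob(N\le n)\le\exp\Bigl(-\sum_{i>n}g(i)\Bigr)\le\exp\Bigl(1-\int_n^\infty g(y)\dd y\Bigr).
\]
Let $\frac12\le u<c/L$. Then $\{U>u\}=\{N<y(u)\}$. For $v\in[u/3,u/2]$,
\[
g(y(v))=\frac{L(v-\frac18)}{A}\ge\frac{Lu}{12c},\qquad
-y'(v)\ge\frac{(c-Lv)\varphi(v)}{L}\ge\frac{c\,\varphi(u)}{2L}.
\]
Consequently $\int_{y(u)}^\infty g\ge u^2\varphi(u)/144=J(u)$, and $\Prob(U>u)\le e^{1-J(u)}$. This inequality is trivial for $u\ge c/L$. Integrating it gives
\[
\E(U-u)^+\le e^{-J(u)/2}\int_{1/2}^\infty e^{1-J(v)/2}\dd v\le\tfrac18e^{-J(u)/2}. \qedhere
\]
\end{proof}

\subsection{A time-dependent bound}

We also need to know that large values of $U$ do not come in large bursts. Consider a countable Markov chain with bounded rates and generator $\Gen$. We call a nonnegative function $\xi$ of its state \emph{$(w,\eta)$-bounded} if there is a function $G$ with
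\begin{equation}\label{eq:bounded}
0\le G\le w,\qquad \Gen G\le\eta-\xi .
\end{equation}
This implies $\E_x\int_0^t\xi\dd s\le w+\eta t$ for every initial state $x$, a version in expectation of the burstiness constraint of Cruz \cite{Cruz}. Both parameters add when functions are added. The property is preserved when we adjoin coordinates that do not influence the original chain.

The front is \emph{monotone}: adding customers can only increase $N(t)$ and the remaining work of every other customer. Indeed, as long as one system contains all customers of another, each common customer is served no faster in the larger one, since $R(n)/n$ is nonincreasing. Let $Y(t)$ be the total remaining work in the front. Its stationary mean is $\kappa V_f$, and we set
\[
w_*=\kappa V_f/L .
\]

\begin{lemma}\label{lem:burst}
For $u\ge\frac12$, the function $(U-u)^+$ is $(2w_*,\frac14e^{-J(u)/2})$-bounded.
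\end{lemma}

\begin{proof}
Feed the same arrivals to three copies of the front, started in a state $x$, empty, and in stationarity. Mark them by $x$, $0$ and $\pi$. Monotonicity gives $U^x\le U^0$, $U^\pi\le U^0$ and
\[
0\le Y^\pi(t)-Y^0(t)=Y^\pi(0)-L\int_0^t(U^0-U^\pi)\dd s .
\]
Also $(U^x-u)^+\le(U^\pi-u)^++U^0-U^\pi$. With $\eta=\frac18e^{-J(u)/2}$, Lemma~\ref{lem:front} therefore yields $\E_x\int_0^t(U-u)^+\dd s\le w_*+\eta t$ for all $x$ and $t$. Define
\[
G(x)=\E_x\int_0^\infty e^{-\eta t/w_*}(U(t)-u)^+\dd t .
\]
Integration by parts shows that $G\le2w_*$. The resolvent equation then gives
\[
\Gen G=\eta G/w_*-(U-u)^+\le2\eta-(U-u)^+ . \qedhere
\]
\end{proof}

\section{Reserves of low-priority customers}\label{sec:reserves}

\subsection{Construction and cost}

There is a \emph{block} for each $b\ge1$ with $Le^{-1.05\La_b}\ge c(1-\rho)$, namely
\[
\mathcal B_b=\{k:\ Le^{-1.05\La_b}\le s_k<Le^{-\La_b}\}.
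\]
There may be no blocks at all. We split classes so that both endpoints of every block occur among the $s_k$. The blocks are disjoint and each has at most $K$ members. Let $q_b$ and $q_b'$ be the values of $Q_k$ at the indices with $s_k=Le^{-\La_b}$ and $s_k=Le^{-1.05\La_b}$, respectively, so that $q_b\le q_b'$. Define
\[
\Gamma_b=\sum_{k\in\mathcal B_b}\frac{a_k}{s_k},\qquad
Z^{(b)}=\sum_{k\in\mathcal B_b}h_k\hat n_k,\qquad
M_b=\min\Bigl\{c,\ \gamma\La_b\Bigl(1+\frac{\gamma\La_b}{D}\Bigr)\Bigr\}.
\]
Then $1\le M_b\le\La_b+\La_b^2$. A class $k\in\mathcal B_b$ is \emph{eligible} if
\begin{equation}\label{eq:eligible}
h_k(1+\mu_kq_b)\le 2Z^{(b)}/\Gamma_b\qquad\text{and}\qquad m_k\le2q_b' .
\end{equation}
A customer of such a class has \emph{weight} $\min\{1,m_k/q_b\}$.

Each lane has one reserve for each block. Let $\Theta_b$ be the total weight in reserve $b$. An eligible customer of block $b$ who arrives in the lane is admitted to the reserve if $\Theta_b<M_b+1$. All customers who are not admitted join the ordinary queue.

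Put $\xi_0=(U-1)^+$, and offer the capacity $\xi_{b-1}$ to reserve $b$. If $\xi_{b-1}\le M_b\le\Theta_b$, the reserve divides this capacity equally among its customers, and $\xi_b=0$. This is feasible because it holds at least $M_b$ customers. Otherwise it serves nobody, and $\xi_b=\xi_{b-1}$. The policy is now fully specified.

Always $\Theta_b<M_b+2$. The sum $H_b$ of the mean requirements of the customers in reserve $b$ therefore satisfies
\begin{equation}\label{eq:B}
H_b\le B_b:=2(M_b+2)q_b' .
\end{equation}

\begin{lemma}\label{lem:reservecost}
In each lane, the eligible classes of block $b$ have offered load at least $\frac12e^{-1.05\La_b}$. The holding cost rate of all reserves together never exceeds $C\gamma LZ_1$.
\end{lemma}

\begin{proof}
Let $d_k=\log(s_{k-1}/s_k)$. Then $a_k/s_k=e^{d_k}-1\ge d_k+d_k^2/2$, and the $d_k$ sum to $\La_b/20$ over the block. By the Cauchy--Schwarz inequality,
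\begin{equation}\label{eq:Gamma}
\Gamma_b\ge\tfrac1{800}\La_b(1+\La_b/K)\ge2 .
\end{equation}
By \eqref{eq:Z1}, $Z^{(b)}\ge\sum_{k\in\mathcal B_b}(a_k/s_k)h_k(1+\mu_kq_b)$. Markov's inequality shows that the classes meeting the first condition in \eqref{eq:eligible} have $\sum a_k/s_k\ge\Gamma_b/2\ge1$. Their load is thus at least $Le^{-1.05\La_b}$. By the definition of $q_b'$, the classes of the block that violate the second condition have load at most $\frac12Le^{-1.05\La_b}$. This proves the first claim.

Next, $M_b\le2\gamma\La_b(1+\La_b/K)$. This is clear if $D\ge K$. If $D\ge c$, then either $\gamma\La_b\le D$ or $M_b\le c\le\gamma\La_b$, and in both cases $M_b\le2\gamma\La_b$. If $D\ge\log\frac1{1-\rho}$, the existence of the block and $L<c$ imply $\La_b\le D$, and again $M_b\le2\gamma\La_b$. With \eqref{eq:Gamma} we obtain $M_b\le1600\gamma\Gamma_b$.

By \eqref{eq:eligible}, the cost per unit weight in reserve $b$ is at most $2Z^{(b)}/\Gamma_b$. Its cost is therefore at most $2(M_b+2)Z^{(b)}/\Gamma_b\le C\gamma Z^{(b)}$. Now sum over blocks and lanes.
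\end{proof}

\subsection{The capacity that the reserves fail to use}

Fix a lane. For every $b$, the front and the first $b$ reserves form a Markov chain that is not influenced by the rest of the system, and $\xi_b$ is a function of its state.

\begin{lemma}\label{lem:onereserve}
Suppose that $\xi_{b-1}$ is $(w,\eta)$-bounded for the chain formed by the front and the first $b-1$ reserves. Let $a$ be the eligible load of block $b$ in the lane, and let $\alpha\ge\max\{w/q_b,\eta/a\}$. Then $\xi_{b-1}\ind{\Theta_b\le M_b}$ is $\bigl((1+2\alpha)w+\alpha B_b,\,2\alpha\eta\bigr)$-bounded.
\end{lemma}

\begin{proof}
We drop the subscripts. Let $G$ satisfy \eqref{eq:bounded}, and let $r\le\xi$ be the service rate of the reserve. Put
\[
\psi=2\alpha+\min\{1,(M+1-\Theta)^+\},\qquad G'=\psi G+\alpha(B-H).
\]
Then $0\le G'\le(1+2\alpha)w+\alpha B$. An admission does not increase $\psi$, and a class-$k$ departure increases it by at most $m_k/q$. Hence
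\[
\Gen\psi\le r/q,\qquad \Gen H=a\ind{\Theta<M+1}-r .
\]
No transition changes both $\psi$ and $G$, so
\[
\Gen G'\le\psi(\eta-\xi)+(w/q+\alpha)r-\alpha a\ind{\Theta<M+1}.
\]
Here $\psi\eta\le2\alpha\eta+\alpha a\ind{\Theta<M+1}$, $\psi\xi\ge2\alpha\xi+\xi\ind{\Theta\le M}$ and $(w/q+\alpha)r\le2\alpha\xi$. Thus $\Gen G'\le2\alpha\eta-\xi\ind{\Theta\le M}$.
\end{proof}

\begin{proposition}\label{prop:cascade}
For $b=0$ and for every block $b$, the function $\xi_b$ is $(w_b,\eta_b)$-bounded, where
\[
\eta_b=e^{-2\La_{b+1}},\qquad w_0=2w_*,\qquad w_b=e^{-9\La_b/40}q_b'\quad(b\ge1).
\]
\end{proposition}

\begin{proof}
The case $b=0$ is Lemma~\ref{lem:burst} with $u=1$. Assume the claim for $b-1$ and take $\alpha=e^{-\La_b/4}$. Since $q_b\ge e^{\La_b}V_f/L$ and $\kappa\le\La_1^2$, we have $\alpha q_b\ge4w_*$. For $b\ge2$ we also have $q_b\ge e^{\La_{b-1}/20}q_{b-1}'$ and $\alpha=e^{-11\La_{b-1}/40}$. In all cases, therefore, $w_{b-1}\le\alpha q_b$. Moreover $\eta_{b-1}\le\frac12\alpha e^{-1.05\La_b}$. By Lemma~\ref{lem:reservecost}, the hypotheses of Lemma~\ref{lem:onereserve} hold.

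The service rule of the reserve gives
\[
\xi_b\le U\ind{U>M_b}+\xi_{b-1}\ind{\Theta_b\le M_b}.
\]
The first term vanishes if $M_b=c$. Otherwise both $M_b/2$ and $\sqrt{DM_b/2}$ are at least $\gamma\La_b/2$, so $J(M_b/2)\ge5\La_b$. As $U\ind{U>M_b}\le2(U-M_b/2)^+$, the first term is $(4w_*,e^{-2.5\La_b})$-bounded by Lemma~\ref{lem:burst}. Adding the parameters from Lemma~\ref{lem:onereserve}, we find
\begin{align*}
4w_*+(1+2\alpha)w_{b-1}+\alpha B_b&\le(2M_b+7)\alpha q_b'\le e^{\La_b/40}\alpha q_b'=w_b,\\
e^{-2.5\La_b}+2e^{-2.25\La_b}&\le e^{-2.2\La_b}=\eta_b . \qedhere
\end{align*}
\end{proof}

\section{The ordinary queues}\label{sec:ordinary}

Fix a lane and a class $k>f$. Let $W_k(t)$ be the remaining work of classes $f+1,\dots,k$ in the ordinary queue of the lane.

\begin{proposition}\label{prop:ordinary}
We have $\Eb W_k\le(1+4\gamma)Q_k$.
\end{proposition}

The proof takes the next three subsections.

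\subsection{Decomposing the workload}

Let $b\ge0$ be the least integer with $s_k>Le^{-\La_{b+2}}$. If $b\ge1$, then $s_k\le Le^{-\La_{b+1}}$. Hence blocks $1,\dots,b$ exist, their classes precede $k$, and
\begin{equation}\label{eq:qQ}
q_j'\le e^{-\La_j/20}Q_k,\qquad 1\le j\le b .
\end{equation}

For the analysis, a customer admitted to a reserve has its requirement redrawn independently, and we call the original requirement \emph{nominal}. This does not change the law of the system, since admission does not depend on requirements. Let $I(s,t]$ be the nominal work of classes $f+1,\dots,k$ that arrives in the lane during $(s,t]$. Let $I'(s,t]$ be the part admitted to reserves $1,\dots,b$, and let $r$ be the total service rate of these reserves. Set
\[
\delta=\frac{\gamma s_k}{4L}.
\]
The ordinary queue has speed $\min\{U,1\}=U-\xi_b-r$, and $W_k$ has input at most $I-I'$. The reflection formula for a single-server workload gives $W_k\le W^{(1)}+W^{(2)}+W^{(3)}$, where
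\begin{align*}
W^{(1)}(t)&=\sup_{0\le s\le t}\Bigl(I(s,t]-\int_s^t(U-2\delta)\Bigr),\\
W^{(2)}(t)&=\sup_{0\le s\le t}\int_s^t(\xi_b-\delta),\\
W^{(3)}(t)&=\sup_{0\le s\le t}\Bigl(\int_s^t(r-\delta)-I'(s,t]\Bigr).
\end{align*}

\subsection{The main term}

We use the Harris--FKG inequality \cite[Theorem~20.4]{LP}: if $F_1$ and $F_2$ are square-integrable functions of a Poisson process, and adding points never decreases $F_1$ and never increases $F_2$, then $\E[F_1F_2]\le\E F_1\,\E F_2$.

\begin{lemma}\label{lem:mainterm}
We have $\Eb W^{(1)}\le(1+\gamma)Q_k$.
\end{lemma}

\begin{proof}
Extend the marked Poisson arrivals to the whole time axis. Start the front and $W^{(1)}$ empty at time $-t_0$, and let $t_0\to\infty$. By monotonicity, $N$, $Y$ and $W^{(1)}$ increase to stationary versions, which are increasing functions of the arrival configuration. It suffices to bound the stationary mean.

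Put $T=W^{(1)}+Y/L$ and $\tilde U=(U-2\delta)^+\ind{W^{(1)}=0}$. Since $Y$ decreases at rate $c-LU$, the derivative of $T$ between arrivals is $-c/L+2\delta+\tilde U$. The jumps of $T$ form a compound Poisson process with mean rate $(c-s_k)/L$ and variance rate $2v$, where
\[
v=V_f/L^2+(V_k-V_f)/L\le V_k/L .
\]
Thus $T$ has mean drift $\tilde U-\sigma$, with $\sigma=s_k/L-2\delta=(1-\gamma/2)s_k/L$.

All moments of $T$ are finite. To see this, let $S(t)$ be the centered sum of its jumps in $(-t,0]$. The work done by the front in this interval is at most $Y(-t)$ plus the work arriving to it, so
\[
W^{(1)}(0)\le\sup_{t\ge0}\bigl(S(t)-\sigma t/2\bigr)+\sup_{t\ge0}\bigl(Y(-t)/L-\sigma t/2\bigr).
\]
The first supremum has an exponential tail. So does the second, by a union bound, because $Y$ has an exponential tail and $Y(-t)\le Y(-\lfloor t\rfloor)+c$.

Stationarity of $T$ and of $T^2/2$ now gives $\E\tilde U=\sigma$ and $\sigma\E T=v+\E[\tilde UT]$. Since $\tilde UW^{(1)}=0$,
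\[
\sigma\,\E W^{(1)}=v+\frac1L\bigl(\E[\tilde UY]-\E\tilde U\,\E Y\bigr).
\]
Adding arrivals never decreases $Y$ and never increases $\tilde U$, so the last term is nonpositive. Hence $\E W^{(1)}\le Q_k/(1-\gamma/2)\le(1+\gamma)Q_k$.
\end{proof}

\subsection{The two error terms}

The choice of $b$ gives $\delta\ge e^{-1.1\La_{b+1}}/(4\La_1)$, so $\eta_b/\delta\le4\La_1e^{-0.9\La_1}\le\frac12$. Also $w_b\le\La_1^2Q_k$. For $b\ge1$ this follows from \eqref{eq:qQ}, and for $b=0$ from $w_0=\kappa Q_f/4$. By Proposition~\ref{prop:cascade} and Lemma~\ref{lem:fluid},
\[
\Eb W^{(2)}\le2w_b\eta_b/\delta\le8\La_1^3e^{-0.9\La_1}Q_k\le Q_k/\La_1\le\gamma Q_k .
\]

Reserve $j$ has mean service rate at most $\Eb\xi_{j-1}\le e^{-2\La_j}$. Its customers have mean requirements at most $2q_j'\le2e^{1.05\La_j}V_k/L$. Lemma~\ref{lem:credit}, together with \eqref{eq:B} and \eqref{eq:qQ}, gives
\[
\Eb W^{(3)}\le Q_k\sum_{j=1}^b\Bigl(2(M_j+2)e^{-\La_j/20}+8\La_1e^{-0.95\La_j}\Bigr)\le\frac{2Q_k}{\La_1}\le2\gamma Q_k .
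\]
With Lemma~\ref{lem:mainterm} this proves Proposition~\ref{prop:ordinary}. \qed

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We first bound $\Eb\sum_kh_kX_k$. By monotonicity and Lemma~\ref{lem:front}, the front contributes at most
\[
\kappa Z_\infty\le\Bigl(1+\frac Lc+\frac{C\ell}{\gamma L}\Bigr)Z_\infty .
\]
If $L=1$, the term $L/c$ is absorbed in $C\ell/(\gamma L)$. If $\gamma=1$, then $(L/c)Z_\infty\le\gamma LZ_1$, since $\hat n_k\ge a_k/c$. The reserves contribute at most $C\gamma LZ_1$ by Lemma~\ref{lem:reservecost}. By memorylessness, summation by parts and Proposition~\ref{prop:ordinary}, the ordinary queues contribute at most
\[
L\sum_{k>f}(p_k-p_{k+1})\Eb W_k\le L(1+4\gamma)Z_1\le(1+5\gamma L)Z_1 .
\]

It remains to pass to the pathwise averages in the definition of $Z$. The customer counts form a countable Markov chain, and only finitely many of its states have cost below any given level. By Fatou's lemma, the lower limit of the time-average cost has mean at most $\Eb\sum_kh_kX_k<\infty$. The chain therefore enters a positive recurrent class almost surely. The time averages then converge, and $Z\le\Eb\sum_kh_kX_k$.
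\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:region} and~\ref{thm:cost}]
The inclusion $\mathcal A_c\subset\mathcal P$ is immediate, and the lower bounds are in Lemma~\ref{lem:occupation}. For every $x>0$ there is an admissible pair $(L,\gamma)$ with $x/2\le\gamma L\le x$. Proposition~\ref{prop:main} therefore provides, for every $\epsilon>0$, a policy with
\begin{equation}\label{eq:epscost}
Z\le(1+\epsilon)Z_1+(1+C\ell/\epsilon)Z_\infty .
\end{equation}
The choice $\epsilon=\sqrt{\ell Z_\infty/Z_1}$ proves Theorem~\ref{thm:cost}.

Let $\mathcal U$ be the set of vectors that dominate a member of $\mathcal A_c$. It is convex, since a policy can be chosen at random at time zero. Let $n'\in\mathcal P$ and $z=(1+\epsilon)n'+(1+C\ell/\epsilon)a$, with $C$ as in \eqref{eq:epscost}. If $z$ were outside the closure of $\mathcal U$, there would be $h\ge0$ with $h\cdot z<\inf_{n\in\mathcal U}h\cdot n$. The inequality persists when all $h_k$ are increased slightly, and it then contradicts \eqref{eq:epscost}, because $h\cdot n'\ge Z_1$. So $z$ is in the closure, and every vector with strictly larger components is in $\mathcal U$. Replacing $C$ by $C+1$ proves Theorem~\ref{thm:region}.
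\end{proof}

\section{A matching lower bound}\label{sec:lower}

In this section and the next, the classes are numbered from $0$. Class $0$ has load $a_0=c-1$ and holding cost $h_0=1/a_0$. We let $\mu_0\to\infty$ while all loads, all costs and the other service rates stay fixed. Write $X'=(X_1,\dots,X_{K-1})$.

\begin{lemma}\label{lem:fast}
Suppose that along a sequence $\mu_0\to\infty$ there are policies of cost at most $z$. Then there is a random pair $(X,r)$ satisfying \eqref{eq:feasible} such that $\E\sum_kh_kX_k\le z$, $\E r_k=a_k$, and
\begin{equation}\label{eq:fast}
a_0\Prob(X_0=i,\,X'=x')=\E[r_0;\,X_0=i+1,\,X'=x']\qquad\text{for all }i\ge0\text{ and all }x'.
\end{equation}
If all these policies are given by the same function of the state, then $r$ is that function of $X$.
\end{lemma}

\begin{proof}
The distributions provided by Lemma~\ref{lem:occupation} are tight, and we take a weak limit point. Apply \eqref{eq:balance} to the indicator of $\{X_0\le i,\,X'=x'\}$ and divide by $\mu_0$. The transitions of $X'$ contribute $O(1/\mu_0)$, which leaves \eqref{eq:fast} in the limit.
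\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $c=K$ and $\mathsf H=\sum_{j=1}^{K-1}1/j\ge\log K$. For $1\le j\le K-1$, set
\[
a_j=2^{-j},\qquad m_j=8^j,\qquad h_j=\sum_{i=j}^{K-1}d_i,\qquad\text{where } d_i=\frac1{i^2\mathsf H}.
\]
Then $s_j=2^{-j}$ and $\sum_{j\ge1}h_j=1$, so $Z_\infty\le3/2$. For large $\mu_0$ the classes are in $c\mu$ order and $V_0\le4/3$. Then $V_{j-1}\le4^j/3$, so $\hat n_j\le7/6$ for $j\ge1$, while $h_0\hat n_0=1$. Hence $Z_\infty+Z_1\le4$.

Take $z$ and $(X,r)$ as in Lemma~\ref{lem:fast}. The variable $\zeta_j=c-r_0-\dots-r_j$ is nonnegative with mean $2^{-j}$. Thus $\sum_{j\ge1}(3/2)^j\E[\zeta_j\mid X']$ has mean at most $3$. With probability at least $3/4$, therefore, $X'$ takes a value $x'$ for which
\[
\E[\zeta_j\mid X'=x']\le12(2/3)^j\qquad\text{for all }j\ge1 .
\]
Condition on such a value. Let $F$ be the conditional distribution function of $X_0$, and put $y_j=x_1'+\dots+x_j'$. Summing \eqref{eq:fast} gives $a_0F(i-1)=\E[r_0;X_0\le i\mid x']$. Since $r_0\ge a_0-y_j-\zeta_j$, it follows that
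\begin{equation}\label{eq:slow}
a_0\bigl(F(i)-F(i-1)\bigr)\le y_jF(i)+12(2/3)^j .
\end{equation}

Let $t_j$ be the least $i$ with $F(i)\ge(2/3)^j$, and let $\beta_j=(y_j+12)/a_0$. By \eqref{eq:slow}, $F(i-1)\ge(1-\beta_j)F(i)$ for $i\ge t_j$. If $j\ge2$ and $\beta_j\le1$, then
\[
(2/3)^j>F(t_j-1)\ge\bigl(1-\beta_j(t_{j-1}-t_j+1)\bigr)(2/3)^{j-1}.
\]
Thus $t_{j-1}-t_j\ge1/(3\beta_j)-1$, which is also trivially true if $\beta_j>1$. We sum over $j$ and use $\Prob(X_0\ge t_1\mid x')\ge1/3$ to obtain
\[
h_0\E[X_0\mid x']\ge\sum_{j=2}^{K-1}\frac1{9(y_j+12)}-\frac13 .
\]
The other classes cost $\sum_jd_jy_j$. Since $1/(9u)+du\ge\frac23\sqrt d$ for $u>0$, the total conditional cost is at least
\[
\frac23\sum_{j=2}^{K-1}\sqrt{d_j}-12\sum_{j=2}^{K-1}d_j-\frac13\ge\frac23\sqrt{\mathsf H}-9 .
\]
Therefore $z\ge\frac12\sqrt{\mathsf H}-\frac{27}4$. It follows that $Z^*\ge\frac12\sqrt{\log K}-7$ for all sufficiently large $\mu_0$.
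\end{proof}

\section{The two-class case}\label{sec:two}

For $K=2$, Theorem~\ref{thm:cost} determines $Z^*$ up to an absolute constant factor. Neither of the two static preemptive priority rules need come near this value.

\begin{theorem}[Static priorities]\label{thm:static}
For every $c\ge2$ there is a two-class system with $Z^*\le7$ in which both static preemptive priority rules cost at least $\sqrt c/9$.
\end{theorem}

\begin{proof}
Take class $0$ as in Section~\ref{sec:lower}, and let $a_1=\frac12$ and $\mu_1=h_1=1$. Consider the policy $r_0=\min\{X_0,c-\frac34\}$, $r_1=\min\{X_1,\frac34\}$. Each class is then a birth--death process, with $n_0\le(c-1)+4a_0$ and $n_1=2$. Hence $Z^*\le7$ for every $\mu_0$.

Suppose a static rule costs at most $z$ along a sequence $\mu_0\to\infty$, and apply Lemma~\ref{lem:fast}. If class $1$ has priority, then $r_0\le a_0$ whenever $X_1\ge1$. By \eqref{eq:fast}, $\Prob(X_0=i,X_1=x')$ is nondecreasing in $i$ for $x'\ge1$, and hence zero. This contradicts $\E r_1=\frac12$.

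If class $0$ has priority, \eqref{eq:fast} shows that $X_0$ is independent of $X_1$ and has the stationary $M/M/c$ distribution with offered load $c-1$. Using $c!\le e\sqrt c\,(c/e)^c$, we get
\[
\Prob(X_0<c)\le\frac{e^{c-1}\,c!}{c\,(c-1)^c}\le\frac4{\sqrt c}.
\]
Thus $\frac12=\E r_1\le\E[X_1;X_0<c]\le4z/\sqrt c$, that is, $z\ge\sqrt c/8$. Any sufficiently large $\mu_0$ therefore gives the required system.
\end{proof}

\section{Computing the minimal cost}\label{sec:hard}

The approximation $Z_\infty+Z_1$ is easy to compute. The exact value is not.

\begin{theorem}\label{thm:hard}
Given rational parameters and a positive rational tolerance, all in binary, it is \#P-hard under Turing reductions to compute $Z^*$ to within that tolerance.
\end{theorem}

As in the work of Moseley et al.~\cite{MPUZ} on finitely many jobs with two-point processing times, we recover a count from the costs of nearby instances.

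\begin{proof}
Let $c\le K$, let the $\mu_k$ be positive integers, and let all $a_k$ equal a small number $\theta$. For a state $x$, write $|x|=\sum_kx_k$, $x!=\prod_kx_k!$ and $\mu(x)=\sum_k\mu_kx_k$. We claim that
\begin{equation}\label{eq:light}
Z^*=Z_\infty+\theta^{c+1}\Phi+O(\theta^{c+2}),\qquad
\Phi=\sum_{|x|=c+1}\frac{\mu(x)\chi(x)}{x!},\qquad
\chi(x)=\min_{k:\,x_k>0}\frac{h_k}{\mu(x)-\mu_k}.
\end{equation}
The implied constants, and the reciprocal of the range of $\theta$ in which they apply, are at most exponential in a polynomial of the input length.

Take $(X,r)$ from Lemma~\ref{lem:occupation} for a policy of cost $O(\theta)$. Then $\Prob(X=0)=1-O(\theta)$ and $Z\ge Z_\infty+\E\sum_kh_k(X_k-r_k)$. With $\lambda=\sum_k\lambda_k=O(\theta)$, the balance equation at $x\ne0$ gives
\begin{equation}\label{eq:inflow}
\E\Bigl[\lambda+\sum_k\mu_kr_k;\,X=x\Bigr]\ge\sum_{k:\,x_k>0}\lambda_k\Prob(X=x-e_k).
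\end{equation}
Since $\sum_k\mu_kr_k\le\mu(X)$, induction yields $\Prob(X=x)\ge(1-O(\theta))\theta^{|x|}/x!$ for $|x|\le c$. For $|x|=c+1$, the right side of \eqref{eq:inflow} is thus at least $(1-O(\theta))\mu(x)\theta^{c+1}/x!$. In such a state $\sum_k(x_k-r_k)\ge1$, so
\[
\sum_kh_k(x_k-r_k)\ge\chi(x)\sum_k(x_k-r_k)(\mu(x)-\mu_k)\ge\chi(x)\max\Bigl\{1,\sum_k\mu_kr_k\Bigr\}.
\]
The maximum is at least $(\lambda+\sum_k\mu_kr_k)/(1+\lambda)$. This proves the lower bound in \eqref{eq:light}.

For the upper bound, use a non-idling policy that leaves a customer attaining $\chi(x)$ unserved when $|x|=c+1$. Its waiting cost in that state is exactly $\chi(x)\sum_k\mu_kr_k$. Its departure rate is at least one in every nonempty state, so $\Prob(|X|=i)\le\lambda^i$. The inflow omitted from \eqref{eq:inflow} is therefore $O(\theta^{|x|+1})$, and the same induction gives matching upper estimates. States with $|x|\ge c+2$ contribute $O(\theta^{c+2})$. This proves \eqref{eq:light}. An oracle for $Z^*$ thus computes $\Phi$ to polynomially many bits.

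It is \#P-hard to count the subsets of positive integers $u_1,\dots,u_n$ with a given positive sum $t$ \cite{Simon}. Put
\[
c=n+1,\qquad \beta=1+(n+2)\Bigl(t+\sum_iu_i\Bigr),\qquad S=(n+2)\beta^{n+2}.
\]
For each $i\le n$ create two classes, with rates $\beta^i$ and $\beta^i+u_i$ and holding cost $S(S+1)$. Add two special classes, one with rate $\beta^{n+1}$ and cost $z\in[\frac12,S+1]$, and one with rate $\beta^{n+2}$ and cost $1$. Let $T_0=t+\sum_{i=1}^{n+2}\beta^i$. Comparing digits in base $\beta$ shows that the states with $|x|=c+1$ and $\mu(x)=T_0$ correspond one-to-one to the subsets with sum $t$. They have $x!=1$ and contain both special classes.

If a state contains a special class, then a special class attains $\chi(x)$. A term of $\Phi(z)$ is therefore affine in $z$ unless $x$ contains both special classes. In that case, with $T=\mu(x)$, its slope drops by $T/(x!(T-\beta^{n+1}))$ at the single point
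\[
z_T=\frac{T-\beta^{n+1}}{T-\beta^{n+2}}\in(1,S].
\]
Different values of $T$ give points at least $S^{-2}$ apart. With $d=1/(2S^2)$, the number of subsets with sum $t$ is consequently
\[
\frac{T_0-\beta^{n+1}}{d\,T_0}\bigl(2\Phi(z_{T_0})-\Phi(z_{T_0}-d)-\Phi(z_{T_0}+d)\bigr).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We compared the multiclass $M/M/c$ queue with its pooled and infinite-server counterparts, uniformly in all parameters. These two queues determine the achievable region and the minimal holding cost up to a factor of order $\sqrt\ell$, and in general no more accurately. The same trade-off underlies the upper and the lower bound. Idle capacity must be prevented either by holding extra high-priority customers or by keeping enough low-priority customers to use it, and this choice recurs on about $\ell$ scales.

We did not optimize the absolute constants, which are large. For fixed rates and costs and $\rho\to1$, the additive bound of \cite{GN} is sharper than ours. Theorem~\ref{thm:sharp} does not exclude an efficiently computable policy within a constant factor of $Z^*$, but it shows that proving such a guarantee requires a lower bound beyond $Z_\infty$ and $Z_1$. That question remains open.

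\appendix

\section{Occupation measures}

The following facts are standard, and we include the proof for completeness.

\begin{lemma}\label{lem:occupation}
For every policy of finite cost $Z$, in the $c$-server or the pooled queue, there is a random pair $(X,r)$ obeying the constraints of that queue such that $\E\sum_kh_kX_k\le Z$ and
\begin{equation}\label{eq:balance}
\E\sum_k\Bigl[\lambda_k\bigl(g(X+e_k)-g(X)\bigr)+\mu_kr_k\bigl(g(X-e_k)-g(X)\bigr)\Bigr]=0
\end{equation}
for all bounded $g$. If the policy is a function of the state, then $r$ is that function of $X$. Moreover $\E r_k=a_k$ and $Z\ge Z_1$. In the $c$-server queue, also $Z\ge Z_\infty$ and $n_k\ge a_k$.
\end{lemma}

\begin{proof}
The transition rates are bounded. Almost surely, therefore, the compensated indicator of each state is a martingale of size $o(t)$. Choose such a sample path on which the upper time-average cost is at most $Z$. The empirical distributions of $(X,r)$ on $[0,t]$ are tight, and we take a limit point. It satisfies the cost bound, and it satisfies \eqref{eq:balance} for finitely supported $g$. Dominated convergence extends \eqref{eq:balance} to bounded $g$.

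Taking $g=\min\{X_k,M\}$ and letting $M\to\infty$ gives $\E r_k=a_k$. With $c$ servers, $\E X_k\ge a_k$ and so $Z\ge Z_\infty$. As this holds for all positive $h$, we get $n_k\ge a_k$.

Finally, let $W=\sum_{j\le k}m_jX_j$, which is integrable. Taking $g=\frac12\min\{W,M\}^2$ and letting $M\to\infty$ gives
\[
V_k=\E\Bigl[W\sum_{j\le k}(r_j-a_j)\Bigr]\le s_k\E W .
\]
Summation by parts and \eqref{eq:Z1} yield $Z\ge Z_1$.
\end{proof}

\section{Results for single-server workloads}

Both lemmas use the usual quadratic drift argument. If a nonnegative function of the state has a finite initial value and drift at most $g_2-g_1$, with $g_1,g_2\ge0$, then Dynkin's formula gives $\Eb g_1\le\Eb g_2$.

\begin{lemma}\label{lem:fluid}
Let $\xi$ be $(w,\eta)$-bounded, let $\delta>\eta$, and let $W(t)=\sup_{0\le s\le t}\int_s^t(\xi-\delta)$. Then $\Eb W\le w\eta/(\delta-\eta)$.
\end{lemma}

\begin{proof}
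Almost everywhere, $WW'=W(\xi-\delta)$ and $W'\le\xi$. With $G$ as in \eqref{eq:bounded}, the drift of $W^2/2+WG$ is at most
\[
W(\xi-\delta)+w\xi+W(\eta-\xi)=w\xi-(\delta-\eta)W .
\]
The claim follows from $\Eb\xi\le\eta$.
\end{proof}

\begin{lemma}\label{lem:credit}
In the setting of Section~\ref{sec:ordinary}, let $r_i$ be the rate at which reserves $1,\dots,b$ serve class $i$, and let $B=\sum_{j\le b}B_j$. Then
\[
\Eb W^{(3)}\le B+\frac1\delta\,\Eb\sum_im_ir_i .
\]
\end{lemma}

\begin{proof}
Let $H=\sum_{j\le b}H_j\in[0,B]$ and $\Delta=W^{(3)}+H-B$. Since $\Delta\le0$ whenever $W^{(3)}=0$, reflection at zero does not affect $\Delta^+$. We compute the drift of $(\Delta^+)^2/2$.

Between jumps it changes at rate $\Delta^+(r-\delta)$. Class-$i$ departures occur at rate $\mu_ir_i$ and change it by at most $-m_i\Delta^++m_i^2/2$. A class-$i$ admission with nominal requirement $S$ replaces $\Delta^+$ by $(\Delta+m_i-S)^+$. Since $S$ has mean $m_i$ and variance $m_i^2$, the expected change is at most $m_i^2/2$. If $\lambda_i'$ denotes the current admission rate, the drift is therefore at most
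\[
-\delta\Delta^++\frac12\sum_im_i^2(\mu_ir_i+\lambda_i').
\]
The numbers of admissions and departures differ by a bounded amount. Hence $\delta\,\Eb\Delta^+\le\Eb\sum_im_ir_i$, and $W^{(3)}\le\Delta^++B$ completes the proof.
\end{proof}

\end{document}
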